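\documentclass{article}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\jp}[1]{\langle #1\rangle}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}

\title{A Short Proof of Linear Inviscid Damping\\ for Stratified Couette Flow}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give an elementary proof of the decay estimates of Yang and Lin for
Couette flow with exponential stratification, with the same rates and no
additional regularity. After a change of time, each Fourier mode is an
integrable perturbation of a damped harmonic oscillator. One application of
Gronwall's inequality then covers every positive Richardson number, for both
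the Boussinesq approximation and the full Euler equations. No special
functions are used. The dispersive estimates without shear are proved as
well, with half a derivative less in the horizontal variable.
\end{abstract}

\section{Introduction}

Consider the steady flow $(Ry,0)$ of an inviscid fluid with density
$\rho_0(y)=Ae^{-\beta y}$ under gravity $g>0$. Since the work of Taylor
\cite{taylor}, the behavior of its perturbations has been known to depend on
the Richardson number $B^2=\beta g/R^2$, with a threshold at $\frac14$. For a
homogeneous fluid, Orr \cite{orr} found that the two components of the
velocity perturbation decay like $t^{-1}$ and $t^{-2}$. The slower rates in a
stratified fluid were found by Hartman \cite{hartman} for special solutions
and by Brown and Stewartson \cite{BS} for analytic data. Yang and Lin
\cite{YL} proved them for Sobolev data and for every $B^2$, with and without
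the Boussinesq approximation. Their proof solves each model by
hypergeometric functions and uses Wronskians and expansions at infinity,
with separate expansions at $B^2=\frac14$.

Two other proofs have appeared since. Bianchini, Coti Zelati and Dolce
\cite{BCD} (see also \cite{BCD2}) symmetrized the equations for each Fourier
mode and found an almost conserved energy. This is elementary and extends to
shears near Couette, but the energy is coercive only for $B^2>\frac14$. Coti
Zelati and Nualart \cite{CN} treated the Boussinesq model for all $B^2>0$ by
Whittaker functions and oscillatory integrals, with more regular data.
Resolvent methods also apply in a bounded channel \cite{CN2,EN}. To our
knowledge, the existing proofs for $0<B^2\le\frac14$ all rely on special
functions.

The purpose of this note is to prove both theorems of \cite{YL} by a single
elementary argument. Let $R\in\mathbb R$ and $\beta\ge0$ be not both zero,
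and put $D=\partial_t+Ry\partial_x$. Under the Boussinesq approximation, the
perturbations $\psi$ and $\rho$ of the stream function and the density solve
\begin{equation}\label{bou}
D\Delta\psi=-g\,\partial_x\frac{\rho}{A},\qquad
D\frac{\rho}{A}=\beta\,\partial_x\psi ,
\qquad (x,y)\in\mathbb T\times\mathbb R ,
\end{equation}
and the velocity is
$\boldsymbol v=(v^x,v^y)=(-\partial_y\psi,\partial_x\psi)$. We write
$\jp{s}=\sqrt{1+s^2}$, and $P_{\neq0}$ removes the mean in $x$. The constants
in $\lesssim$ depend only on $R,\beta,g$, and $\approx$ means that $\lesssim$
holds in both directions. The norms are those of \cite{YL} and are recalled
in Section \ref{sec-norms}. For $0<B^2<\infty$, let
$\nu=\sqrt{\frac14-B^2}$ and
\begin{equation}\label{h}
h(t)=\begin{cases}
\jp{t}^{-\frac12+\nu}, & 0<B^2<\frac14,\\
\jp{t}^{-\frac12}, & B^2>\frac14,\\
\jp{t}^{-\frac12}\jp{\log\jp{t}}, & B^2=\frac14 .
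\end{cases}
\end{equation}

\begin{thm}\label{thm-bou}
Let $(\psi,\rho/A)$ solve (\ref{bou}) with initial value $(\psi^0,\rho^0)$.

(i)--(iii) In each of the three cases of (\ref{h}),
\begin{align*}
\|P_{\neq0}v^x\|_{L^2}+\Big\|P_{\neq0}\frac\rho A\Big\|_{L^2}
&\lesssim h(t)\left(\|\psi^0\|_{H^1_xH^2_y}+\|\rho^0\|_{L^2_xH^1_y}\right),\\
\|v^y\|_{L^2}
&\lesssim \jp{t}^{-1}h(t)\left(\|\psi^0\|_{H^1_xH^3_y}+\|\rho^0\|_{L^2_xH^2_y}\right).
\end{align*}

(iv) If $\beta=0$, then $\|\rho/A\|_{L^2}=\|\rho^0\|_{L^2}$ for all $t$, and
\begin{align*}
\|P_{\neq0}v^x\|_{L^2}
&\lesssim \jp{t}^{-1}\|\psi^0\|_{H^1_xH^3_y}+\|\rho^0\|_{L^2_xH^1_y},\\
\|v^y\|_{L^2}
&\lesssim \jp{t}^{-2}\|\psi^0\|_{H^1_xH^4_y}+\jp{t}^{-1}\|\rho^0\|_{L^2_xH^2_y}.
\end{align*}

(v) If $R=0$, then
$\|\boldsymbol v\|_{L^2}^2+\frac g\beta\|\rho/A\|_{L^2}^2$ is constant in
time. With $\mathcal Y^0=H_y^{7/2}\cap L_y^1$ and
$\mathcal Y^1=H_y^{9/2}\cap W_y^{1,1}$,
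\begin{align*}
\|P_{\neq0}v^x\|_{L^2_xL^\infty_y}
&\lesssim |t|^{-\frac13}\left(\|\psi^0\|_{H^1_x\mathcal Y^1}+\|\rho^0\|_{L^2_x\mathcal Y^1}\right),\\
\|v^y\|_{L^2_xL^\infty_y}
&\lesssim |t|^{-\frac13}\left(\|\psi^0\|_{H^2_x\mathcal Y^0}+\|\rho^0\|_{H^1_x\mathcal Y^0}\right),\\
\Big\|P_{\neq0}\frac\rho A\Big\|_{L^2_xL^\infty_y}
&\lesssim |t|^{-\frac13}\left(\|\psi^0\|_{H^2_x\mathcal Y^1}+\|\rho^0\|_{H^1_x\mathcal Y^0}\right).
\end{align*}
\end{thm}

Parts (i)--(iv) are exactly those of \cite[Theorem 1.1]{YL}. In part (v) of
that theorem, every Sobolev index in $x$ on the right is larger by $\frac12$,
so it follows from the version above.

Without the Boussinesq approximation, the linearized system is
\begin{equation}\label{full}
\beta\left(R\partial_x-D\partial_y\right)\psi+D\Delta\psi
=-g\,\partial_x\frac{\rho}{\rho_0},\qquad
D\frac{\rho}{\rho_0}=\beta\,\partial_x\psi .
\end{equation}
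The next statement contains \cite[Theorem 1.2]{YL}.

\begin{thm}\label{thm-full}
Let $(\psi,\rho/\rho_0)$ solve (\ref{full}) with initial value
$(\psi^0,\rho^0)$. Then all conclusions of Theorem \ref{thm-bou} hold with
$\boldsymbol v,\ \rho/A,\ \psi^0,\ \rho^0$ replaced by
\[
e^{-\frac12\beta y}\boldsymbol v,\qquad e^{-\frac12\beta y}\rho/\rho_0,\qquad
e^{-\frac12\beta y}\psi^0,\qquad e^{-\frac12\beta y}\rho^0 .
\]
\end{thm}

The idea of the proof is as follows. Let $s$ be the slope of the sheared wave
vector, and use $r$ as the time, where $s=\sinh r$. For $r\ge0$ each Fourier
mode then solves $X'=MX$ up to an error $O(e^{-r})X$, where $X'=MX$ is the
first order form of
\[
u''+u'+B^2u=0 .
\]
The three cases of (\ref{h}) are the overdamped, underdamped and critically
damped cases of this oscillator. Its exponents $-\frac12\pm\nu$ have real
parts that differ by less than $1$, so the error remains integrable after
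conjugation by $e^{rM}$. Hence $|e^{-rM}X|$ is almost conserved for every
$B^2>0$. This one fact replaces the hypergeometric analysis in
\cite[Sections 2.3 and 3--5]{YL}.

Several ingredients come from earlier work. The exponential weight and the
trade of regularity for decay (Lemma \ref{lem-orr}) are from \cite{YL}.
Seeking an almost conserved quantity for a symmetrized $2\times2$ system is
the approach of \cite{BCD}, which builds on \cite{ADM}. Comparison with a
constant coefficient system by variation of constants is classical; see
\cite[Chapter 3]{CL}. For part (v) we keep the strategy of
\cite[Section 6]{YL}, a frequency cutoff followed by van der Corput's lemma,
and shorten it by rescaling the frequency. That lemma and Gronwall's
inequality are the only results we quote beyond basic Fourier analysis.

Section 2 puts the two models in a common form. Section 3 contains the
comparison with the oscillator. Parts (i)--(iv) of both theorems are proved
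in Section 4, and part (v) in Section 5.

\section{Preliminary}

\subsection{A common form of the linearized equations}

For (\ref{bou}), set $b=0$ and $\Theta=\rho/A$. For (\ref{full}), set
$b=\beta/2$ and $\Theta=e^{-by}\rho/\rho_0$. In both cases let
$\Psi=e^{-by}\psi$ and
\[
V=e^{-by}\boldsymbol v=\left(-(\partial_y+b)\Psi,\ \partial_x\Psi\right).
\]
Since $e^{-by}(\Delta-2b\partial_y)\psi=(\Delta-b^2)\Psi$ and $D$ commutes
with $e^{-by}$, both models become
\begin{equation}\label{common}
D(\Delta-b^2)\Psi+2bR\,\partial_x\Psi=-g\,\partial_x\Theta,\qquad
D\Theta=\beta\,\partial_x\Psi .
\end{equation}
It therefore suffices to prove the conclusions of Theorem \ref{thm-bou} for
$V$ and $\Theta$ in terms of the initial values $\Psi^0,\Theta^0$.

\subsection{Sobolev spaces}\label{sec-norms}

As in \cite{YL}, the period in $x$ is normalized to $2\pi$. Any other period
reduces to this one by a dilation of $(x,y)$, which rescales $\beta$ and $g$
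and preserves $B^2$. Let $f_k(y)$, $k\in\mathbb Z$, be the Fourier
coefficients of $f$ in $x$, and let $\hat f(k,\eta)$ be its full Fourier
transform, both with the unitary normalization. Following
\cite[Section 2.2]{YL}, for a space $\mathcal Y$ of functions of $y$ we put
\[
\|f\|_{H^\alpha_x\mathcal Y}^2=\sum_{k\in\mathbb Z}\jp{k}^{2\alpha}\|f_k\|_{\mathcal Y}^2,
\qquad L^2_x\mathcal Y=H^0_x\mathcal Y .
\]
This includes the case $\mathcal Y=L^\infty_y$.

\section{Solutions by comparison with an oscillator}

\subsection{Sheared coordinates}

Put $\tilde f(t;k,\eta)=\hat f(t;k,\eta-Rkt)$. This is the Fourier transform
of $f(t;x+Rty,y)$, so it has the same $L^2$ norm as $f$, and
$\widetilde{Df}=\partial_t\tilde f$. The mode $k=0$ of $V$ and $\Theta$ is
constant in time by (\ref{common}), and that of $V^y$ vanishes. For $k\neq0$,
define
\[
m=\sqrt{k^2+b^2},\qquad s=\frac{Rkt-\eta}{m},\qquad s_0=-\frac\eta m,\qquad
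\gamma=\frac bm\in[0,1).
\]
Note that $1\le|k|\le m\le\jp{b}|k|$ and $|s_0|\le|\eta|$. The system
(\ref{common}) becomes
\begin{equation}\label{mode}
\partial_t\big(m^2\jp{s}^2\tilde\Psi\big)=ik\big(2bR\,\tilde\Psi+g\,\tilde\Theta\big),
\qquad \partial_t\tilde\Theta=ik\beta\,\tilde\Psi ,
\end{equation}
and the velocity is
\begin{equation}\label{vel}
\tilde V=(ims-b,\ ik)\,\tilde\Psi,\qquad
|\tilde V|=m\jp{s}|\tilde\Psi|,\qquad
|\tilde V^y|\le\jp{s}^{-1}|\tilde V| .
\end{equation}
When $\beta>0$, let $N=\sqrt{\beta g}$ and
\begin{equation}\label{X}
X=\begin{pmatrix}m\jp{s}\tilde\Psi\\ \sqrt{g/\beta}\;\tilde\Theta\end{pmatrix},
\qquad\text{so that}\qquad
|X|^2=|\tilde V|^2+\frac g\beta|\tilde\Theta|^2 .
\end{equation}
Since $\partial_t(m\jp{s})=Rks/\jp{s}$, the equations (\ref{mode}) read
\begin{equation}\label{system}
\partial_tX=\frac{k}{m\jp{s}}
\begin{pmatrix}R\,(2i\gamma-s)/\jp{s}& iN\\ iN&0\end{pmatrix}X .
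\end{equation}

\subsection{The damped oscillator}

Suppose that $\beta>0$ and $R\neq0$, and let $B=N/R$. Substitute $s=\sinh r$.
Then $\jp{s}=\cosh r$ and $\partial_tr=Rk/(m\jp{s})$. Regarding $X$ as a
function of $r\in\mathbb R$, we obtain
\begin{equation}\label{osc}
X'=\begin{pmatrix}(2i\gamma-\sinh r)/\cosh r& iB\\ iB&0\end{pmatrix}X
=(M+E(r))X,
\end{equation}
where
\[
M=\begin{pmatrix}-1&iB\\ iB&0\end{pmatrix},\qquad
E(r)=\frac{e^{-r}+2i\gamma}{\cosh r}\begin{pmatrix}1&0\\0&0\end{pmatrix}.
\]

\begin{lem}\label{lem-key}
Every solution of (\ref{osc}) satisfies, for all $r\in\mathbb R$ and
$s=\sinh r$,
\[
|X(r)|\lesssim h(s)\,|X(0)|,\qquad |X(0)|\lesssim\jp{s}h(s)\,|X(r)| .
\]
The constants depend only on $B$, and not on $\gamma\in[0,1)$.
\end{lem}

\begin{proof}
Since $\overline{X(-r)}$ also solves (\ref{osc}), we may assume $r\ge0$. Then
$e^r\approx\jp{s}$ and $\|E(r)\|\le3\jp{s}^{-1}$. The matrix $H=M+\frac12I$
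satisfies $H^2=\nu^2I$, so
\[
e^{\pm rM}=e^{\mp r/2}\Big(\cosh(\nu r)\,I\pm\frac{\sinh(\nu r)}{\nu}\,H\Big),
\]
where the quotient means $r$ if $\nu=0$. Whether $\nu$ is positive,
imaginary or zero, this gives
\begin{equation}\label{exp}
\|e^{rM}\|\lesssim h(s),\qquad \|e^{-rM}\|\lesssim\jp{s}h(s).
\end{equation}
The vector $Z=e^{-rM}X$ solves $Z'=e^{-rM}Ee^{rM}Z$, and therefore
\begin{equation}\label{Z}
|Z'|\lesssim h(\sinh r)^2\,|Z| .
\end{equation}
Because $B^2>0$, we have $\mathrm{Re}\,\nu<\frac12$, and $h(\sinh r)$ decays
exponentially in $r$. Gronwall's inequality, forward and backward, yields
$|Z(r)|\approx|Z(0)|=|X(0)|$. Now apply (\ref{exp}) to $X=e^{rM}Z$ and to
$Z=e^{-rM}X$.
\end{proof}

\section{Decay estimates for both models}

Throughout this section $R\neq0$ and $k\neq0$. The following lemma converts
decay in $s$ into decay in $t$.

\begin{lem}\label{lem-orr}
We have $\jp{s}^{-1}\lesssim\jp{t}^{-1}\jp{\eta}$. If $\beta>0$, then also
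$h(s)h(s_0)\lesssim h(t)$.
\end{lem}

\begin{proof}
Let $w$ be $\jp{\cdot}^{-1}$ or $h$. It is even, $w(0)=1$, and it is
nonincreasing on $[0,\infty)$. (For $B^2=\frac14$, note that
$e^{-u/2}\jp{u}$ is nonincreasing.) Since $s-s_0=Rkt/m$, one of $|s|$,
$|s_0|$ is at least $c|t|$, where $c=|R|/(2\jp{b})$. Hence
$w(s)w(s_0)\le w(ct)\lesssim w(t)$. For the first claim, recall that
$|s_0|\le|\eta|$.
\end{proof}

\subsection{The case $0<B^2<\infty$}

The time $t=0$ corresponds to $r=r_0$, where $\sinh r_0=s_0$. By (\ref{X}),
\[
|X(r_0)|\lesssim Q:=|k|\jp{\eta}|\hat\Psi^0|+|\hat\Theta^0| .
\]
Apply the first inequality of Lemma \ref{lem-key} at $r$ and the second at
$r_0$. Together with Lemma \ref{lem-orr}, they give
\[
|\tilde V|+|\tilde\Theta|\lesssim|X(r)|
\lesssim h(s)h(s_0)\jp{s_0}\,|X(r_0)|\lesssim h(t)\jp{\eta}\,Q .
\]
By (\ref{vel}) and Lemma \ref{lem-orr} again,
\[
|\tilde V^y|\le\jp{s}^{-1}|\tilde V|\lesssim\jp{t}^{-1}h(t)\jp{\eta}^2Q .
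\]
Square, integrate in $\eta$ and sum over $k\neq0$. By Plancherel's theorem,
this proves (i)--(iii) of Theorems \ref{thm-bou} and \ref{thm-full}.

\begin{remark}
{\rm The same argument shows that these rates are attained. By (\ref{Z}), the
limit $z=Z(+\infty)$ exists and $X(r)=e^{rM}z+o(h(s))$. The linear map
$X(0)\mapsto z$ is injective, so $z\in\mathbb C^2$ can be prescribed. Choose
$z\neq0$ with $Hz=\nu z$ if $\nu\neq0$, and with $Hz\neq0$ if $\nu=0$. In the
second case $Hz$ is an eigenvector of $H$. No eigenvector of $H$ has a zero
entry, so both entries of $X(r)$ have modulus $\approx h(s)$ for large $r$.
Multiply this solution by a nonzero $\chi(\eta)\in C_c^\infty$, place it on
the mode $k=\mathrm{sgn}\,R$, and take the real part in physical space. By
(\ref{vel}) and (\ref{X}), the resulting smooth solution satisfies
$\|V^x\|_{L^2}\approx\|\Theta\|_{L^2}\approx t\|V^y\|_{L^2}\approx h(t)$ for
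large $t$.}
\end{remark}

\subsection{The case $B^2=0$}

Here $\beta=b=0$ and $m=|k|$. Since $D\Theta=0$, we have
$\tilde\Theta=\hat\Theta^0$ on every mode, and $\|\Theta\|_{L^2}$ is
conserved. Integrating the first equation of (\ref{mode}), we get
\[
|k|\jp{s}^2|\tilde\Psi|\le Q_0:=|k|\jp{\eta}^2|\hat\Psi^0|+g|t||\hat\Theta^0| .
\]
By (\ref{vel}) and Lemma \ref{lem-orr},
\[
|\tilde V^x|\le\jp{s}^{-1}Q_0\lesssim\jp{t}^{-1}\jp{\eta}\,Q_0,\qquad
|\tilde V^y|\le\jp{s}^{-2}Q_0\lesssim\jp{t}^{-2}\jp{\eta}^2Q_0 .
\]
Plancherel's theorem gives (iv) for both models.

\section{Dispersive decay without shear}

Now $R=0$ and $\beta>0$, so that $\tilde f=\hat f$. We write
$\sigma=\eta/m=-s$.

\subsection{The $L^2$ stability}

For $k\neq0$, the system (\ref{system}) is
\begin{equation}\label{wave}
\partial_tX=i\lambda\begin{pmatrix}0&1\\1&0\end{pmatrix}X,\qquad
\lambda=\frac{Nk}{m\jp{\sigma}} .
\end{equation}
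Thus $|X|$ is constant in time, and so is the mode $k=0$ of $V$ and $\Theta$.
By (\ref{X}), the quantity $\|V\|_{L^2}^2+\frac g\beta\|\Theta\|_{L^2}^2$ is
conserved.

\subsection{The $L^\infty$ decay}

We use van der Corput's lemma in the following form
\cite[Chapter VIII, \S1.2]{stein}. If $\Phi$ is real and smooth with
$|\Phi''|\ge\mu>0$ on a compact interval $J$, and $a$ is smooth, then
\begin{equation}\label{vdc}
\Big|\int_Je^{i\Phi}a\dd\sigma\Big|
\le C\mu^{-\frac12}\left(\|a\|_{L^\infty(J)}+\|a'\|_{L^1(J)}\right)
\end{equation}
with an absolute constant $C$.

\begin{lem}\label{lem-disp}
Let $m\ge1$ and $\tau\in\mathbb R\setminus\{0\}$, and let $a(\sigma)$ be one
of $1$, $1/\jp{\sigma}$, $\sigma/\jp{\sigma}$. For $f=f(y)$,
\[
\sup_y\Big|\int_{\mathbb R}e^{i\tau/\jp{\eta/m}+iy\eta}\,a(\eta/m)\hat f(\eta)\dd\eta\Big|
\lesssim|\tau|^{-\frac13}\left(m\|f\|_{L^1}+\|f\|_{H^{7/2}}\right),
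\]
with an absolute constant.
\end{lem}

\begin{proof}
Note that $|a|\le1$ and $\|a'\|_{L^1}\le2$. Put $\delta=|\tau|^{-1/3}$ and
$n=\delta^{-1/3}$. By the Cauchy--Schwarz inequality, the region $|\eta|>mn$
contributes
\[
\le\int_{|\eta|>n}|\hat f|\dd\eta\lesssim n^{-3}\|f\|_{H^{7/2}}=\delta\|f\|_{H^{7/2}} .
\]
The remaining part equals $(2\pi)^{-1/2}\,m\,(K*f)(y)$, where
\[
K(y)=\int_{-n}^ne^{i\Phi(\sigma)}a(\sigma)\dd\sigma,\qquad
\Phi(\sigma)=\frac{\tau}{\jp{\sigma}}+my\sigma .
\]
So it suffices to show that $|K|\lesssim\delta$. The points within distance
$\delta$ of $\pm1/\sqrt2$ contribute at most $4\delta$. The rest of $[-n,n]$
consists of at most three intervals, on which
\[
|\Phi''|=|\tau|\,\frac{|2\sigma^2-1|}{\jp{\sigma}^5}\gtrsim|\tau|\delta=\delta^{-2}.
\]
Indeed, the fraction is $\gtrsim\big||\sigma|-1/\sqrt2\big|\ge\delta$ if
$|\sigma|\le1$, and it is $\gtrsim|\sigma|^{-3}\ge\delta$ if
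$1\le|\sigma|\le n$. By (\ref{vdc}), each of these intervals contributes
$O(\delta)$.
\end{proof}

Solving (\ref{wave}) and writing
$m\jp{\sigma}=(m+\sigma\eta)/\jp{\sigma}$, we find
\begin{align*}
\hat\Psi&=\cos(\lambda t)\,\hat\Psi^0
+i\sqrt{g/\beta}\;\sin(\lambda t)\,\frac{1}{m\jp{\sigma}}\,\hat\Theta^0,\\
\hat\Theta&=\cos(\lambda t)\,\hat\Theta^0
+i\sqrt{\beta/g}\;\sin(\lambda t)
\Big(\frac{1}{\jp{\sigma}}\,m\hat\Psi^0+\frac{\sigma}{\jp{\sigma}}\,\eta\hat\Psi^0\Big).
\end{align*}
Lemma \ref{lem-disp} applies to every term, with $\tau=\pm Nkt/m$. Since
$m\approx|k|$, we have $|\tau|\approx|t|$. Hence, for $k\neq0$ and $j=0,1$,
\begin{align*}
\|\partial_y^j\Psi_k\|_{L^\infty}
&\lesssim|t|^{-\frac13}\left(|k|\,\|\Psi^0_k\|_{\mathcal Y^j}+\|\Theta^0_k\|_{\mathcal Y^j}\right),\\
\|\Theta_k\|_{L^\infty}
&\lesssim|t|^{-\frac13}\left(k^2\|\Psi^0_k\|_{\mathcal Y^1}+|k|\,\|\Theta^0_k\|_{\mathcal Y^0}\right).
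\end{align*}
Recall that $V^x_k=-(\partial_y+b)\Psi_k$ and $V^y_k=ik\Psi_k$. Squaring and
summing over $k\neq0$ gives the three estimates in (v). This completes the
proof of Theorems \ref{thm-bou} and \ref{thm-full}.

\begin{thebibliography}{99}

\bibitem{ADM} P. Antonelli, M. Dolce and P. Marcati, Linear stability
analysis of the homogeneous Couette flow in a 2D isentropic compressible
fluid, \emph{Ann. PDE} 7 (2021), Paper No. 24.

\bibitem{BCD} R. Bianchini, M. Coti Zelati and M. Dolce, Linear inviscid
damping for shear flows near Couette in the 2D stably stratified regime,
\emph{Indiana Univ. Math. J.} 71 (2022); arXiv:2005.09058.

\bibitem{BCD2} R. Bianchini, M. Coti Zelati and M. Dolce, Symmetrization and
asymptotic stability in non-homogeneous fluids around stratified shear flows,
arXiv:2309.12738.

\bibitem{BS} S. N. Brown and K. Stewartson, On the algebraic decay of
disturbances in a stratified linear shear flow, \emph{J. Fluid Mech.} 100
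(1980), 811--816.

\bibitem{CL} E. A. Coddington and N. Levinson, \emph{Theory of Ordinary
Differential Equations}, McGraw-Hill, 1955.

\bibitem{CN} M. Coti Zelati and M. Nualart, Explicit solutions and linear
inviscid damping in the Euler-Boussinesq equation near a stratified Couette
flow in the periodic strip, arXiv:2309.08419.

\bibitem{CN2} M. Coti Zelati and M. Nualart, Limiting absorption principles
and linear inviscid damping in the Euler-Boussinesq system in the periodic
channel, arXiv:2309.08445.

\bibitem{EN} A. Enciso and M. Nualart, Linear inviscid damping for stably
stratified Boussinesq flows, arXiv:2510.27278.

\bibitem{hartman} R. J. Hartman, Wave propagation in a stratified shear flow,
\emph{J. Fluid Mech.} 71 (1975), 89--104.

\bibitem{orr} W. M'F. Orr, The stability or instability of the steady motions
of a perfect liquid and of a viscous liquid, \emph{Proc. Roy. Irish Acad. A}
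27 (1907), 9--68.

\bibitem{stein} E. M. Stein, \emph{Harmonic Analysis: Real-Variable Methods,
Orthogonality, and Oscillatory Integrals}, Princeton University Press, 1993.

\bibitem{taylor} G. I. Taylor, Effect of variation in density on the
stability of superposed streams of fluid, \emph{Proc. Roy. Soc. London A} 132
(1931), 499--523.

\bibitem{YL} J. Yang and Z. Lin, Linear inviscid damping for Couette flow in
stratified fluid, \emph{J. Math. Fluid Mech.} 20 (2018), 445--472;
arXiv:1610.08924.

\end{thebibliography}

\end{document}
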